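\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{twoloc}{Theorem 4.4}
\newtheorem*{threeloc}{Theorem 5.3}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\gauge}{cal}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sections of fibrations: a short proof]
{A short proof of the section theorems for fibrations with low-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brodsky, Chigogidze and Shchepin carried a theorem of Whitney on families of
curves over to families of surfaces and of $3$-manifolds: when the base is a
compact ANR, a section given on a closed set extends to a neighborhood.
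We give a short proof that uses no selection theorem. It starts from the
points of the fibers nearest to an approximate section and, in dimension
three, uses an intersection of cells in place of a convex hull.
\end{abstract}

\maketitle

\section{Introduction}

A 1933 theorem of Whitney \cite{Wh} provides a continuous choice of a point on
each member of a regular family of arcs. Shchepin has conjectured much more: a
Serre fibration over a locally arcwise connected metric space should be locally
trivial when its fibers are copies of one compact manifold of dimension at most
four. For fibers of dimensions two and three the difficulty lies in
infinite-dimensional bases, where even the existence of local sections is not
evident. Brodsky \cite{B} found local sections for surface fibers over an ANR.
Brodsky, Chigogidze and Shchepin \cite{BCS} then proved the following two
theorems, to which they returned in \cite{BCS2,BCS3}.

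\begin{twoloc}
Suppose that $p\colon E\to B$ is a Serre fibration of a locally path connected
compactum onto a compact ANR, and that each fiber is a compact $2$-manifold.
Then every section of $p$ over a closed set $A\subset B$ extends to a section
over a neighborhood of $A$.
\end{twoloc}

\begin{threeloc}
The same conclusion holds for a topologically regular map of a compactum onto
a compact ANR whose fibers are $3$-manifolds.
\end{threeloc}

The proofs in \cite{BCS,BCS2,BCS3} rest on the theory of filtered multivalued
mappings. They surround an approximate section by a filtration of open sets,
and then invoke two results of Shchepin and Brodsky \cite{SB}: the Compact
Filtration Lemma, to extract compact sets, and a filtered approximation
theorem. Dimension three requires in addition a theory of coconnected pairs.
Two observations make this apparatus unnecessary.

First, \emph{the points of the fibers nearest to an approximate section already
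form a compact set}. We put each of its fibers in a small cell, chosen with no
regard to continuity, and take the closure of the union. Doing this twice
produces the compact filtration outright.

Second, \emph{an intersection of cells never separates $\R^3$}. So in dimension
three we obtain the required asphericity by intersecting all small cells around
a given set. The semicontinuity of this hull takes a few lines.

What remains is one induction over the skeleta of a finite polyhedron and a
passage to the limit. Sections \ref{S:local}, \ref{S:approx} and \ref{S:three}
contain the whole proof in dimension three. Its only deep ingredient is the
sphere theorem, on which the earlier proof also depends. For surfaces,
\cite{BCS} quotes the uniform local connectivity of the fibers from \cite{MT}.
Section~\ref{S:two} proves what we need directly; in substance that material is
classical \cite{HD,MT}. In Section~\ref{S:global} we deduce the two global
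theorems of \cite{BCS} from the local ones, without the Menger manifolds and
homeomorphism groups used there.

The general plan, in which asphericity makes the improvement of an approximate
section independent of the dimension of the base, is that of \cite{B,BCS}.
Passing to a limit of approximate sections is Michael's method \cite{Mi}.
Inductions over skeleta like ours are standard; see \cite{L,SB} and Gutev's
simplified treatment of finite-dimensional selections \cite{Gu}.
Lemma~\ref{asph}(b) is known \cite[Lemma~2.4]{DS}, and this use of the sphere
theorem goes back at least to Kozlowski and Walsh \cite{KW}. Defining a hull as
an intersection is the usual device of abstract convexity.

We now fix the terminology. Maps are continuous and compacta are metrizable.
Manifolds are nonempty; they may be disconnected and may have boundary. A
\emph{cell} is a space homeomorphic to $[0,1]^k$ with $0\le k\le3$.
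Throughout, $p\colon E\to B$ is a surjective map of compacta, $d$ is a metric
on $B$, and $E$ is embedded in the Hilbert space $\ell_2$. For $K\subset E$ put
\[
K_b=K\cap p^{-1}(b),\qquad \gauge K=\sup_{b}\,\diam K_b .
\]
If $K$ is compact and $V\subset\ell_2$ is open, then
$\{b: K_b\subset V\}=B\setminus p(K\setminus V)$ is open. For sets $Z_n$ and a
point $e$ we write $Z_n\to e$ if each neighborhood of $e$ contains almost all
$Z_n$. The \emph{displacement} of a map $h$ between subsets of $\ell_2$ is
$\sup_x\|h(x)-x\|$. The map $p$ is \emph{topologically regular} if, whenever
$b_n\to b$, there are homeomorphisms $h_n\colon E_b\to E_{b_n}$, for large $n$,
whose displacements tend to zero.

Besides basic algebraic topology and the triangulation and classification of
surfaces, the proofs of the two theorems use the following classical facts.
\begin{itemize}
\item A map from a closed subset of a metric space to a normed space extends
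over the whole space (Tietze--Dugundji).
\item A compact ANR is locally contractible, and its identity map is a uniform
limit of maps that factor through compact polyhedra \cite{Han}.
\item An orientable $3$-manifold with $\pi_2\ne0$ contains an embedded PL
$2$-sphere that is not null-homotopic (the sphere theorem \cite{P}; see
\cite[Chapter~4]{He}). A PL $2$-sphere in $S^3$ bounds a ball on each side
(Alexander).
\end{itemize}

\section{Local properties of fibers}\label{S:local}

\begin{defin}
A pair of compacta $C\subset C'$ in $\ell_2$ is \emph{approximately
$k$-aspheric} if every open set $V'\supset C'$ contains an open set
$V\supset C$ such that all maps $S^k\to V$ are null-homotopic in $V'$.
\end{defin}

\begin{lem}\label{asph}
Let $C\subset D\subset C'$ be compacta in $\ell_2$. The pair $C\subset C'$ is
approximately $k$-aspheric in each of the following cases:
\begin{itemize}
\item[(a)] $D$ is a cell and $k\ge0$;
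\item[(b)] $D$ embeds in $\R^3$ with connected complement and $k\ge2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D_0\subset\R^3$ be a copy of $D$, convex in case (a) and with connected
complement in case (b). We first show that every open set $O\supset D_0$ in
$\R^3$ contains an open set $W\supset D_0$ in which all maps of $S^k$ are
null-homotopic. In case (a) take $W$ convex.

In case (b) regard $S^3$ as $\R^3\cup\{\infty\}$. The compact set
$S^3\setminus O$ lies in the connected open set $S^3\setminus D_0$, hence in a
continuum $Z\subset S^3\setminus D_0$. Put $W=S^3\setminus Z$. Any PL sphere in
$W$ bounds two balls in $S^3$, and one of them misses $Z$. By the sphere
theorem, each component of $W$ has $\pi_2=0$. Its universal cover is a
noncompact $3$-manifold and so has no homology in degrees $\ge3$. By the
Hurewicz theorem the component has $\pi_k=0$ for all $k\ge2$.

Now extend the homeomorphism $D\to D_0$ and its inverse to maps
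$u\colon\ell_2\to\R^3$ and $v\colon\R^3\to\ell_2$. Given an open set
$V'\supset C'$, choose $W$ as above for $O=v^{-1}(V')$. Let $V$ consist of all
$y\in u^{-1}(W)$ for which the segment from $y$ to $vu(y)$ lies in $V'$. This
is an open set containing $D$. A map $\phi\colon S^k\to V$ is linearly
homotopic in $V'$ to $vu\phi$, which is null-homotopic in $v(W)\subset V'$.
\end{proof}

\begin{defin}
An \emph{enlargement} of a compact set $K\subset E$ is a compact set $L$ with
$K\subset L\subset E$ such that $L_b=K_b$ whenever $K_b$ has at most one point.
In particular, $p(L)=p(K)$.
\end{defin}

Both theorems will follow from two conditions on $p$.
\begin{itemize}
\item[(C)] \emph{Small cells.} The map $p$ is open, and for every $\eps>0$
there is $\delta>0$ such that each subset of a fiber of diameter $<\delta$ lies
in a cell of diameter $<\eps$ contained in that fiber.
\item[(H)] \emph{Small hulls.} For every $\eps>0$ there is $\delta>0$ such that
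each compact $K\subset E$ with $\gauge K<\delta$ has an enlargement $L$ with
$\gauge L<\eps$ for which every $L_b$ embeds in $\R^3$ with connected
complement.
\end{itemize}

\begin{lem}\label{thick}
Assume \textup{(C)}. For every $\eps>0$ there is $\delta>0$ such that each
compact $K\subset E$ with $\gauge K<\delta$ has an enlargement $L$ with
$\gauge L<\eps$ and with a cell between $K_b$ and $L_b$ for every $b\in p(K)$.
\end{lem}

\begin{proof}
For each $b\in p(K)$ choose a cell $D_b$ with $K_b\subset D_b\subset E_b$ whose
diameter is at most twice the infimum of the diameters of such cells. (If $K_b$
is a point, then $D_b=K_b$.) By (C) this is possible for small $\delta$, and
$\diam D_b\to0$ uniformly as $\diam K_b\to0$. Let $L$ be the closure of
$\bigcup_b D_b$. Then $p(L)=p(K)$.

A point $e\in L_b$ is a limit of points $e_n\in D_{b_n}$ with $b_n\to b$. Each
$D_{b_n}$ meets the compact set $K$, so
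\[
\dist(e,K_b)\le\limsup_n\,\diam D_{b_n}.
\]
Hence $\gauge L<\eps$ if $\delta$ is small enough. If $K_b$ is a point, then
$\diam K_{b_n}\to0$, and the same inequality gives $e\in K_b$.
\end{proof}

\section{Approximate sections}\label{S:approx}

In this section $B$ is a compact ANR.

\begin{lem}\label{skeleta}
Let $X\subset B$ be closed, and let $K^0\subset K^1\subset K^2=K^3=\cdots$ be
compact subsets of $E$ such that $N=p(K^0)$ is a neighborhood of $X$. Suppose
that the pair $K^k_b\subset K^{k+1}_b$ is approximately $k$-aspheric for all
$b\in N$ and $k\ge0$. Then every open set $U\subset B\times\ell_2$ containing
$\{(p(e),e):e\in K^2\}$ contains the graph of a map $X\to\ell_2$.
\end{lem}

\begin{proof}
Consider first any map $v\colon P\to N$ of a compact polyhedron, and put
$\Gamma^k=\{(x,e):x\in P,\ e\in K^k_{v(x)}\}$. We prove by induction on $k$:
\begin{itemize}
\item[$(*)$] if $W\subset P\times\ell_2$ is an open set containing $\Gamma^k$,
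then for every sufficiently fine triangulation of $P$ there is a map $\phi$
from the $k$-skeleton to $\ell_2$ whose graph lies in $W$.
\end{itemize}
For $k=0$, send each vertex $x$ to a point of $K^0_{v(x)}$. Assume $(*)$ for
$k$, and let $W\supset\Gamma^{k+1}$ be open. For each $x\in P$ choose a closed
neighborhood $O$ of $x$ and an open set $V'\supset K^{k+1}_{v(x)}$ with
$O\times V'\subset W$. Choose an open set $V$ with
$K^k_{v(x)}\subset V\subset V'$ such that maps $S^k\to V$ are null-homotopic in
$V'$. Then shrink $O$ so that $K^k_{v(x')}\subset V$ for all $x'\in O$. Take
finitely many such triples $(O_i,V_i,V_i')$ for which the interiors of the
$O_i$ cover $P$. The set
\[
W_0=(P\times\ell_2)\setminus\bigcup_i O_i\times(\ell_2\setminus V_i)
\]
is open, and $\Gamma^k\subset W_0\subset W$. For a sufficiently fine
triangulation, each simplex lies in some $O_i$, and there is a map $\phi$ of
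the $k$-skeleton with graph in $W_0$. If $\sigma\subset O_i$ is a
$(k+1)$-simplex, then $\phi(\partial\sigma)\subset V_i$, so $\phi$ extends to a
map $\sigma\to V_i'$. The graph of this extension lies in
$O_i\times V_i'\subset W$. This proves $(*)$.

By compactness there is $\theta>0$ such that $(b,y)\in U$ whenever
$d(b,p(e))<2\theta$ and $\|y-e\|<\theta$ for some $e\in K^2$. Take a compact
polyhedron $P$ and maps $u\colon B\to P$, $v\colon P\to B$ such that $vu$ is
$\theta$-close to the identity and sends $X$ into the interior of $N$.
Replacing $P$ by a polyhedral neighborhood of $u(X)$, we have maps
$u\colon X\to P$ and $v\colon P\to N$. Apply $(*)$ with $k=\dim P$ to
\[
W=\{(x,y): d(v(x),p(e))<\theta\text{ and }\|y-e\|<\theta
\text{ for some }e\in K^2\}.
\]
We obtain $\phi\colon P\to\ell_2$, and the graph of $\phi u$ lies in $U$.
\end{proof}

If $p$ is open, the fibers $E_b$ vary continuously in the Hausdorff metric, so
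$\dist(y,E_b)$ is continuous in $(b,y)$. We measure how far a map
$f\colon B\to\ell_2$ is from being a section by the continuous function
\[
\rho_f(b)=\dist(f(b),E_b).
\]

\begin{lem}\label{improve}
Assume \textup{(C)} and \textup{(H)}. For every $\eps>0$ there is $\delta>0$
with the following property. If $f\colon B\to\ell_2$ satisfies $\rho_f<\delta$
on a closed set $X$, then for every $\eta>0$ there is $g\colon B\to\ell_2$ such
that, on $X$,
\[
\rho_g<\eta,\qquad \|g-f\|<\eps,\qquad g=f\ \text{ wherever }\rho_f=0 .
\]
\end{lem}

\begin{proof}
The set of nearest points
\[
K^0=\{e\in E:\ \|e-f(p(e))\|=\rho_f(p(e))\le\delta\}
\]
is compact, $\gauge K^0\le2\delta$, and $p(K^0)=\{\rho_f\le\delta\}$ is a
neighborhood of $X$. Enlarge $K^0$ to $K^1$ by Lemma~\ref{thick}. Enlarge $K^1$
by Lemma~\ref{thick} and then by (H) to obtain $K^2$. For a sufficiently small
$\delta<\eps/2$, depending only on $\eps$, these three steps are possible and
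give $\gauge K^2<\eps/2$. The hypotheses of Lemma~\ref{skeleta} hold by
Lemma~\ref{asph}(a) for $k=0,1$ and by Lemma~\ref{asph}(b) for $k\ge2$.

Let $U$ be the open set of all $(b,y)\in B\times\ell_2$ such that
\begin{gather*}
\dist(y,E_b)<\eta/2,\qquad \|y-f(b)\|<\eps,\\
\|y-f(b)\|<\eta/2\quad\text{if }\rho_f(b)=0 .
\end{gather*}
It contains $(b,e)$ for every $e\in K^2_b$: we have
$\|e-f(b)\|\le\gauge K^2+\delta<\eps$, and $K^2_b=K^0_b=\{f(b)\}$ if
$\rho_f(b)=0$. Hence $U$ contains the graph of a map $g_0\colon X\to\ell_2$.
Move $g_0(b)$ straight towards $f(b)$ through the distance
$\min\{\eta/2,\|g_0(b)-f(b)\|\}$, and call the result $g(b)$. The map $g$ has
the three required properties on $X$. Extend it arbitrarily over $B$.
\end{proof}

\begin{thm}\label{general}
If $B$ is a compact ANR and $p$ satisfies \textup{(C)} and \textup{(H)}, then
every section $s$ of $p$ over a closed set $A\subset B$ extends to a section
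over a neighborhood of $A$.
\end{thm}

\begin{proof}
Let $\delta_n\le2^{-n}$ correspond to $\eps=2^{-n}$ in Lemma~\ref{improve}.
Extend $s$ to a map $f_0\colon B\to\ell_2$, and choose a closed neighborhood
$X$ of $A$ on which $\rho_{f_0}<\delta_0$. The lemma gives successively maps
$f_n$, all equal to $s$ on $A$, with $\rho_{f_n}<\delta_n$ and
$\|f_{n+1}-f_n\|<2^{-n}$ on $X$. They converge uniformly on $X$. The limit
extends $s$ and takes each $b\in X$ into the closed set $E_b$.
\end{proof}

\section{Fibrations with surface fibers}\label{S:two}

In this section $p$ is a Serre fibration, $E$ is locally path connected, $B$ is
an ANR, and the fibers are compact $2$-manifolds. Our task is to verify (C).
Homology is taken with coefficients in $\mathbb Z/2$.

\begin{lem}\label{paths}
For every $\eps>0$ there is $\delta>0$ such that any two points of a fiber at
distance $<\delta$ are joined in that fiber by a path of diameter $<\eps$.
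\end{lem}

\begin{proof}
Otherwise there are points $x_n,y_n\in E_{b_n}$, converging to one point $e$,
that are not joined by such a path. Since $E$ is locally path connected, there
is a path $\alpha\colon[0,1]\to E$ with $\alpha(0)=e$ that takes the ends of
$J_n=[\frac1{2n+1},\frac1{2n}]$ to $x_n$ and $y_n$ for all large $n$.

Let $T$ be the triangle $\{(t,u):0\le u\le t\le1\}$, and let $T_n$ be the
trapezoid in $T$ over $J_n$. Map the bottom side of $T_n$ by $p\alpha$ and its
other three sides to $b_n$. Since $B$ is locally contractible, for large $n$
this extends to a map $\Phi\colon T_n\to B$, and we can arrange that
$\Phi(T_n)\to p(e)$. On the rest of $T$ put $\Phi(t,u)=p\alpha(t)$. Then
$\Phi\colon T\to B$ is continuous. The triangle and its bottom side form a pair
homeomorphic to $([0,1]^2,[0,1]\times\{0\})$, so $\Phi$ has a lift extending
$\alpha$. On the three other sides of $T_n$ this lift is a path from $x_n$ to
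$y_n$ in $E_{b_n}$. By continuity at $(0,0)$ these paths converge to $e$, a
contradiction.
\end{proof}

In particular, if nonempty sets $Z_n\subset E_{b_n}$ converge to a point, then
they lie in continua in $E_{b_n}$ converging to that point: join one point of
$Z_n$ to all the others by short paths and take the closure.

\begin{lem}\label{transport}
If $b_n\to b$, then for large $n$ there are homotopy equivalences
$h_n\colon E_b\to E_{b_n}$ and $r_n\colon E_{b_n}\to E_b$ whose displacements
tend to zero. In particular, $p$ is open.
\end{lem}

\begin{proof}
Take a path $\beta$ in $B$ with $\beta(0)=b$ and $\beta(1/n)=b_n$ for large
$n$. Since $E_b$ is a polyhedron, its inclusion extends to a homotopy
$G\colon E_b\times[0,1]\to E$ with $pG(x,t)=\beta(t)$. Put $h_n=G(\cdot,1/n)$.
Transport along a path in a Serre fibration is a weak homotopy equivalence of
fibers, and here the fibers are polyhedra, so $h_n$ is a homotopy equivalence.
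Fix a retraction of a neighborhood of $E_b$ in $\ell_2$ onto $E_b$, and let
$r_n$ be its restriction to $E_{b_n}$. Both displacements tend to zero. Hence
$r_nh_n$ is homotopic to the identity for large $n$, and $r_n$ is a homotopy
equivalence too.
\end{proof}

\begin{lem}\label{discs}
The map $p$ satisfies \textup{(C)}.
\end{lem}

\begin{proof}
Let nonempty sets $Z_n\subset E_{b_n}$ converge to $e\in E_b$. By compactness
it suffices to find, along a subsequence, discs $D_n\to e$ with
$Z_n\subset D_n\subset E_{b_n}$. All statements below are for large $n$. Take
$h_n,r_n$ from Lemma~\ref{transport}, and let $S$ be the component of $E_b$
containing $e$. Then $S_n=r_n^{-1}(S)$ is a component of $E_{b_n}$, homotopy
equivalent to $S$, and it contains $Z_n$ and $h_n(S)$.

\smallskip
\noindent\textbf{Claim.} \emph{Along a subsequence there are points
$z_n\in S_n$ converging to a point $z\in S\setminus\{e\}$, with
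$z_n\in\partial S_n$ unless $S_n$ is a closed surface.}
\smallskip

If $S$ is a closed surface, then so is $S_n$, and we take $z_n=h_n(z)$ for any
$z\ne e$. Otherwise $H_2(S)=H_2(S_n)=0$, and we only have to exclude
$\partial S_n\to e$. Suppose this happens. Choose an interior point $w\ne e$ of
$S$ and continua $Y_n\subset S_n$ that contain $r_n^{-1}(w)\cup\{h_n(w)\}$ and
converge to $w$. They miss $\partial S_n$ and $h_n(\partial S)$. The composite
\[
H_2(S,\partial S)\xrightarrow{\ h_n\ }H_2(S_n,S_n\setminus Y_n)
\xrightarrow{\ r_n\ }H_2(S,S\setminus\{w\})
\]
is nonzero, because $r_nh_n$ is close to the identity. By duality the middle
group is $\check H^0(Y_n)=\mathbb Z/2$, generated by the image of the
fundamental class of $(S_n,\partial S_n)$. So $r_n$ induces a nonzero map
$H_2(S_n,\partial S_n)\to H_2(S,S\setminus\{w\})$. But $r_n(\partial S_n)$ lies
in a disc $\Delta\subset S\setminus\{w\}$, so this map factors through
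$H_2(S,\Delta)=H_2(S)=0$. This proves the claim.

\smallskip
Enclose the sets $Z_n$ in continua converging to $e$. Taking regular
neighborhoods in fine triangulations, enclose these in compact connected
polyhedral subsurfaces $N_n\subset S_n$ with $N_n\to e$. Let $V_n$ be the
component of $S_n\setminus N_n$ containing $z_n$. Then $D_n=S_n\setminus V_n$
is a compact connected subsurface with nonempty boundary, and it contains
$Z_n$.

We have $D_n\to e$. Otherwise, along a subsequence, points $x_n\in D_n$
converge to some $x\in S\setminus\{e\}$. Join $x$ to $z$ by a path in
$S\setminus\{e\}$. Its image under $h_n$, completed by two short paths from
Lemma~\ref{paths}, joins $x_n$ to $z_n$ outside $N_n$. Thus $x_n\in V_n$, a
contradiction.

It remains to show that $H_1(D_n)=0$, for then $D_n$ is a disc. Since
$r_n(D_n)$ lies in a disc and $r_n$ is a homotopy equivalence, every simplicial
$1$-cycle in $D_n$ bounds a $2$-chain $c$ in $S_n$. As $V_n$ is connected, $c$
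has the same coefficient on all triangles outside $D_n$. If $S_n$ has boundary,
this coefficient is zero, since a boundary edge through $z_n$ does not occur in
$\partial c$. If $S_n$ is a closed surface, we make it zero by adding the
fundamental cycle if necessary. So the given cycle bounds in $D_n$.
\end{proof}

\begin{thm}\label{two}
Suppose that $p\colon E\to B$ is a Serre fibration of a locally path connected
compactum onto a compact ANR, and that each fiber is a compact $2$-manifold.
Then every section of $p$ over a closed set $A\subset B$ extends to a section
over a neighborhood of $A$.
\end{thm}

\begin{proof}
Condition (C) is Lemma~\ref{discs}. It shows that all sufficiently small
compact subsets of fibers embed in the plane. A compact subset of a plane does
not separate $\R^3$, so (H) holds with $L=K$. Apply Theorem~\ref{general}.
\end{proof}

The sphere theorem is not really needed here. For a planar compactum $D$, the
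proof of Lemma~\ref{asph}(b) works with $\R^2$ in place of $\R^3$ and $W=O$.

\section{Regular maps with 3-manifold fibers}\label{S:three}

In this section $p$ is topologically regular and its fibers are $3$-manifolds.
When $b_n\to b$, we write $h_n\colon E_b\to E_{b_n}$ for homeomorphisms whose
displacements tend to zero.

\begin{lem}\label{balls}
The map $p$ satisfies \textup{(C)}.
\end{lem}

\begin{proof}
The existence of the $h_n$ shows that $p$ is open. Let nonempty sets
$Z_n\subset E_{b_n}$ converge to $e\in E_b$. Then $h_n^{-1}(Z_n)\to e$, so for
large $n$ these sets lie in cells $D_n\to e$ of the manifold $E_b$. The cells
$h_n(D_n)$ contain $Z_n$ and converge to $e$. By compactness, (C) follows.
\end{proof}

\begin{lem}\label{hull}
The map $p$ satisfies \textup{(H)}.
\end{lem}

\begin{proof}
Fix $c>0$ such that every subset of a fiber of diameter $\le2c$ lies in a cell
in that fiber. Let $K\subset E$ be compact. For $b\in p(K)$ let $\mathcal D_b$
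be the family of all cells in $E_b$ of diameter $<c$ that are neighborhoods of
$K_b$ in $E_b$. Apply (C) to small neighborhoods of $K_b$. We see that
$\mathcal D_b$ has a member of diameter $<\eps/2$ if $\gauge K$ is small
enough, and has arbitrarily small members if $K_b$ is a point. Put
\[
L_b=\bigcap_{D\in\mathcal D_b}D,\qquad L=\bigcup_{b\in p(K)}L_b .
\]
Then $K\subset L$, $\gauge L<\eps$, and $L_b=K_b$ whenever $K_b$ has at most
one point.

To see that $L$ is closed, let points $e_n\in L_{b_n}$ converge to $e\in E_b$.
Then $b\in p(K)$. Take any $D\in\mathcal D_b$. Since $K$ is compact,
$h_n^{-1}(K_{b_n})$ lies in the interior of $D$ relative to $E_b$ for large
$n$. Also $\diam h_n(D)<c$ for large $n$. Thus $h_n(D)\in\mathcal D_{b_n}$, and
so $h_n^{-1}(e_n)\in D$. In the limit $e\in D$. Hence $e\in L_b$.

Finally, the members of $\mathcal D_b$ have a common point, so by the choice of
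$c$ they all lie in one cell. Embed that cell in $\R^3$. The complement of
$L_b$ is then the union of the sets $\R^3\setminus D$ with $D\in\mathcal D_b$.
Each of them is connected, since no embedded cell separates $\R^3$
\cite[Proposition~2B.1]{Hat}, and they have a point in common. Their union is
therefore connected.
\end{proof}

\begin{thm}\label{three}
Suppose that $p\colon E\to B$ is a topologically regular map of a compactum
onto a compact ANR whose fibers are $3$-manifolds. Then every section of $p$
over a closed set $A\subset B$ extends to a section over a neighborhood of $A$.
\end{thm}

\begin{proof}
Combine Lemmas~\ref{balls} and~\ref{hull} with Theorem~\ref{general}.
\end{proof}

\section{Global sections}\label{S:global}

The local theorems reduce the global problem to ordinary obstruction theory,
through the following corollary. For finite-dimensional bases, compare
Ferry~\cite{F}.

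\begin{cor}\label{hurewicz}
Under the hypotheses of Theorem~\ref{two} or Theorem~\ref{three}, the map $p$
is a Hurewicz fibration.
\end{cor}

\begin{proof}
Regard $E$ as a subset of the Hilbert cube $Q$. The map
$p\times\mathrm{id}\colon E\times Q\to B\times Q$ satisfies the same hypotheses
as $p$. It has the section $(p(e),e)\mapsto(e,e)$ over the closed set
$\{(p(e),e):e\in E\}$. Extend this section to a neighborhood, and let $R$ be
the first coordinate of the extension. For some $\theta>0$, the point
$R(b,e)\in E_b$ is defined whenever $e\in E$ and $d(b,p(e))<\theta$, and
$R(p(e),e)=e$. So for every open $O\subset B$ of diameter $<\theta$, the map
$p^{-1}(O)\to O$ is a fiberwise retract of the projection
$O\times p^{-1}(O)\to O$, and is therefore a Hurewicz fibration. Over a
paracompact base, a map that is locally a Hurewicz fibration is a Hurewicz
fibration \cite{Hu}.
\end{proof}

\begin{thm}\label{global}
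Let $p$ be as in Theorem~\ref{two} or Theorem~\ref{three}, with connected
aspherical fibers. Each of the following conditions implies that $p$ has a
section over $B$:
\begin{itemize}
\item[(a)] the groups $\pi_1(E_b)$ are abelian, and the second cohomology of
$B$ with these local coefficients vanishes;
\item[(b)] the groups $\pi_1(E_b)$ have trivial center, and $\pi_1(B)=0$;
\item[(c)] $\pi_1(B)=\pi_2(B)=0$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $B$ is connected. Being an ANR, it admits a homotopy
equivalence $v\colon P\to B$ from a CW complex. If $v$ lifts to $E$, then so
does a map homotopic to $\mathrm{id}_B$, and Corollary~\ref{hurewicz} yields a
section. Since the fibers are aspherical, it is enough to lift $v$ on the
$2$-skeleton. In case (a) the only obstruction lies in the group assumed to
vanish \cite[Chapter~VI]{W}. In cases (b) and (c) choose $P$ so that its
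$2$-skeleton is a wedge of $2$-spheres. These lift if the boundary homomorphism
$\pi_2(B)\to\pi_1(E_b)$ is zero. In (c) its domain is zero. In (b) its image is
trivial, because for any fibration this image is central.
\end{proof}

Theorem~\ref{global} contains Theorems 4.8 and 5.4 of \cite{BCS}. Indeed, a
compact connected surface other than $S^2$ and $\R P^2$ is aspherical, and its
fundamental group is abelian or centerless unless it is the Klein bottle.
Closed hyperbolic $3$-manifolds are aspherical with centerless fundamental
group. Closed, irreducible, sufficiently large $3$-manifolds without two-sided
projective planes are aspherical \cite{He}.

\begin{thebibliography}{99}

\bibitem{B} N.~Brodsky, \emph{Sections of maps with fibers homeomorphic to a
two-dimensional manifold}, Topology Appl. \textbf{120} (2002), 77--83.

\bibitem{BCS} N.~Brodsky, A.~Chigogidze and E.~V.~Shchepin, \emph{Sections of
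Serre fibrations with low-dimensional fibers}, arXiv:math/0208192.

\bibitem{BCS2} N.~Brodsky, A.~Chigogidze and E.~V.~Shchepin, \emph{Sections of
Serre fibrations with 2-manifold fibers}, arXiv:0902.3312.

\bibitem{BCS3} N.~Brodsky, A.~Chigogidze and E.~V.~Shchepin, \emph{Local
sections of Serre fibrations with 3-manifold fibers}, arXiv:0902.3387.

\bibitem{DS} A.~N.~Dranishnikov and E.~V.~Shchepin, \emph{Cell-like maps. The
problem of raising dimension}, Russian Math. Surveys \textbf{41} (1986), no.~6,
59--111.

\bibitem{F} S.~Ferry, \emph{Strongly regular mappings with compact ANR fibers
are Hurewicz fiberings}, Pacific J. Math. \textbf{75} (1978), 373--382.

\bibitem{Gu} V.~Gutev, \emph{Constructing selections stepwise over skeletons of
nerves of covers}, arXiv:1809.07745.

\bibitem{HD} M.-E.~Hamstrom and E.~Dyer, \emph{Regular mappings and the space
of homeomorphisms on a 2-manifold}, Duke Math. J. \textbf{25} (1958), 521--531.

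\bibitem{Han} O.~Hanner, \emph{Some theorems on absolute neighborhood
retracts}, Ark. Mat. \textbf{1} (1951), 389--408.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press,
2002.

\bibitem{He} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton
Univ. Press, 1976.

\bibitem{Hu} W.~Hurewicz, \emph{On the concept of fiber space}, Proc. Nat.
Acad. Sci. U.S.A. \textbf{41} (1955), 956--961.

\bibitem{KW} G.~Kozlowski and J.~J.~Walsh, \emph{Cell-like mappings on
3-manifolds}, Topology \textbf{22} (1983), 147--151.

\bibitem{L} R.~C.~Lacher, \emph{Cell-like mappings and their generalizations},
Bull. Amer. Math. Soc. \textbf{83} (1977), 495--552.

\bibitem{MT} L.~F.~McAuley and P.~A.~Tulley, \emph{Fiber spaces and
$n$-regularity}, Topology Seminar, Wisconsin, 1965, Ann. of Math. Studies 60,
Princeton Univ. Press, 1966.

\bibitem{Mi} E.~Michael, \emph{Continuous selections. II}, Ann. of Math. (2)
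\textbf{64} (1956), 562--580.

\bibitem{P} C.~D.~Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity
of knots}, Ann. of Math. (2) \textbf{66} (1957), 1--26.

\bibitem{SB} E.~V.~Shchepin and N.~B.~Brodsky, \emph{Selections of filtered
multivalued mappings}, Proc. Steklov Inst. Math. \textbf{212} (1996).

\bibitem{W} G.~W.~Whitehead, \emph{Elements of Homotopy Theory}, Springer,
1978.

\bibitem{Wh} H.~Whitney, \emph{Regular families of curves}, Ann. of Math. (2)
\textbf{34} (1933), 244--270.

\end{thebibliography}

\end{document}
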